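\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\pr}{pr}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\tn}{\mathrm{tn}}
\newcommand{\Fl}{\mathfrak{Fl}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\clp}{\mathcal{L}^{+}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\pD}{{}^{p}\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
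\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\isom}{\overset{\sim}{\to}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{Thm}[theorem]{Theorem}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Emp}[theorem]{}
\numberwithin{equation}{section}

\title[Affine Springer theory via the Steinberg variety]
{Perversity of the affine Grothendieck--Springer sheaf via the Steinberg variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

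\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bouthier, Kazhdan and Varshavsky that the affine Grothendieck--Springer sheaf is perverse, is an intermediate extension, and has the group algebra of the extended affine Weyl group as its endomorphism algebra. The geometric input consists of one application of Hensel's lemma and one dimension count on the affine Steinberg variety. In particular, we need neither flatness of the Chevalley map on jets nor the formulas for the codimensions of root valuation strata and the dimensions of affine Springer fibers. The proof works whenever the order of the Weyl group is invertible in the ground field.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Motivation and brief outline}

\begin{Emp}
{\bf The finite-dimensional case.}
Fix a connected reductive group $G\neq 1$ over an algebraically closed field $k$, a Borel subgroup $B$ and a maximal torus $T\subset B$. Write $\fg\supset\fb\supset\ft$ for their Lie algebras and $W$ for the Weyl group. Throughout, $|W|$ and the prime $\ell$ are invertible in $k$.

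Classical Springer theory can be based on the smallness of the map $[\fb/B]\to[\fg/G]$ (see \cite{Lus}). To check smallness, one need not know the dimension of any Springer fiber. Following Steinberg \cite{St}, one cuts the fiber square of this map into pieces using the Bruhat decomposition. Each piece is the quotient of a vector space by a group of the same dimension, and regular semisimple elements are dense in it. We show that the same argument works for loop groups.
\end{Emp}

\begin{Emp} \label{E:affine}
{\bf The affine case.}
(a) We write $\cL$ and $\clp$ for loop and arc spaces in the variable $t$. Let $I\subset\clp G$ be the Iwahori subgroup attached to $B$, and set $\fri:=\Lie(I)$, $\Fl:=\cL G/I$ and $\wt W:=X_*(T)\rtimes W$. The affine Springer fiber of $\g\in\cL\fg$ is $\Fl_\g:=\{gI\in\Fl\mid \g\in\Ad_g(\fri)\}$.

(b) Let $\chi:\fg\to\fc$ be the Chevalley map, and set $\fC:=\chi^{-1}(\clp\fc)\subset\cL\fg$. Let $\fC_{\leq m}\subset\fC$ be the open locus where the discriminant has valuation at most $m$, and set $\fC_\bullet:=\bigcup_m\fC_{\leq m}$. For a lattice $\frl\subset\cL\fg$ we write $\frl_{\leq m}:=\frl\cap\fC_{\leq m}$ and $\frl_\bullet:=\frl\cap\fC_\bullet$.

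(c) The {\em affine Grothendieck--Springer fibration} and the {\em affine Grothendieck--Springer sheaf} are
\[
\fp:\cX:=[\fri_\bullet/I]\to\cY:=[\fC_\bullet/\cL G]\qquad\text{and}\qquad \cS_\bullet:=\fp_!(\om_{\cX})\in\cD(\cY).
\]
Let $j:\cY_{\leq 0}:=[\fC_{\leq 0}/\cL G]\to\cY$ be the open embedding, and set $\cS_{\leq 0}:=j^!\cS_\bullet$.
\end{Emp}

\begin{Emp} \label{E:results}
{\bf Main results.}
The category $\cD(\cY)$ has a perverse $t$-structure, introduced by Bouthier, Kazhdan and Varshavsky. We construct it anew (Proposition \ref{P:tstr}) and prove their main theorem \cite[Theorem 7.1.4]{BKV}, which is Theorem \ref{T:main} below:

$\bullet$ the sheaf $\cS_\bullet$ is perverse, and $\cS_\bullet\simeq j_{!*}(\cS_{\leq 0})$;

$\bullet$ there are natural algebra isomorphisms $\End(\cS_\bullet)\simeq\End(\cS_{\leq 0})\simeq\bql[\wt W]$.

\noindent The same argument gives their companion result \cite[Theorem 7.1.8]{BKV} on the topologically nilpotent locus (Theorem \ref{T:tn}).
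\end{Emp}

\begin{Emp} \label{E:earlier}
{\bf The earlier proof.}
(a) The proof in \cite{BKV} rests on

\quad(i) the formula of Goresky--Kottwitz--MacPherson \cite{GKM} for codimensions of root valuation strata;

\quad(ii) the formula of Kazhdan--Lusztig and Bezrukavnikov \cite{KL,Be} for $\dim\Fl_\g$;

\quad(iii) flatness of $\fri\to\clp\fc$, which is deduced from flatness of the parabolic Hitchin fibration;

\quad(iv) a description of the strata of $\cY$ as quotient stacks, and finiteness theorems for affine Springer fibers in families;

\quad(v) a theory of placid $\infty$-stacks, with a dimension theory and a gluing formalism for sheaves.

\noindent The later versions for groups \cite{BKV2} and for mixed characteristic \cite{NV} follow the same plan. Both give new proofs of (i), and both reduce their flatness statements to (iii).

(b) We use none of (i)--(v), and we do not reprove them. From \cite{BKV} we take the definitions and the statement. No result of that paper is used in our proofs.

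(c) The theorem is stated in \cite{BKV} for $|W|$ invertible in $k$. However, as explained in the introductions of \cite{BKV2} and \cite{NV}, the proof through (iii) needs the characteristic to be zero or larger than twice the Coxeter number. The proof below covers the full range originally stated, for example $\mathrm{SL}_n$ in every characteristic $p>n$.
\end{Emp}

\subsection{The argument}

\begin{Emp}
{\bf Outline of the proof.}
(a) Each root valuation stratum has a chart $\psi_s:\ft_s\to\cY$ and a perversity $\nu_s$. We thicken $\ft_s$ to a {\em slice} $U_s\subset\cL\fg$ by conjugating it with a compact open subgroup $H_s\subset\cL G$. By Hensel's lemma, $U_s$ is the product of $\ft_s$ and an affine space, and its codimension in $\Lie(H_s)$ is exactly $\nu_s$.

(b) The part of $\cX\times_\cY\cX$ lying over $U_s$ is a union of pieces indexed by $u\in\wt W$. Counting the dimension of a piece in two ways expresses it through a codimension in the vector space $\fri\cap\Ad_u(\fri)$. This codimension is non-negative, and it is positive unless the stratum is the open one.

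(c) This single bound gives an upper bound for dimensions of affine Springer fibers and a lower bound for codimensions in $\fri$. These are the two halves of perversity, and their strictness gives the intermediate extension property.

(d) Since $U_s$ is finitely presented in a lattice, $\psi_s^!$ has a left adjoint. Hence the $t$-structure can be defined by generators, with no gluing.
\end{Emp}

\begin{Emp}
{\bf Sources of the ideas.}
The count in (b) combines Steinberg's argument with a geometric form of the Weyl integration formula, and (a) is the Jacobian computation behind that formula (see \cite[\S7]{Ko}). For the relation between orbital integrals and dimensions of affine Springer fibers, see \cite{Ts}. Hensel's lemma is applied to the map $\ft\to\fc$ in \cite{GKM} and \cite{NV}. The affine Steinberg variety is studied in \cite{FKV}, where the results of \cite{BKV} serve as an input. The model for twisted tori in \ref{E:twist} goes back to \cite{KL}.

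Defining a $t$-structure by generators is a standard device. For a category of character sheaves on a loop group it is used in \cite{TCS}. Lemma \ref{L:bc} is standard (compare \cite{Ga}). The use of the constructible topology in Lemma \ref{L:cover} is borrowed from \cite[Appendix B]{BKV}, and Proposition \ref{P:end} is a shortened form of the computation in \cite[Sections 4.2 and 5.6]{BKV}.
\end{Emp}

\subsection{Plan of the paper}
Slices are constructed in Section 1, and the dimension count is done in Section 2. No sheaves appear in these two sections. Section 3 sets up sheaves and constructs the $t$-structure. The results of \ref{E:results} are proved in Section 4.

\section{Slices}

\subsection{Preliminaries}

\begin{Emp} \label{E:facts}
{\bf Basic facts.}
(a) Let $R$ be the set of roots, and write $\fg=\ft\oplus\fm$ with $\fm:=\bigoplus_{\al\in R}\fg_\al$. Since $|W|$ is invertible, we have $\fc=\ft/\!/W$, no root vanishes identically on $\ft$, and the finite map $\ft\to\fc$ restricts to a $W$-torsor $\ft^{\rs}\to\fc^{\rs}$ of regular semisimple loci. The adjoint action induces isomorphisms
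\begin{equation} \label{Eq:rs}
(G/T)\times\ft^{\rs}\isom\fg\times_{\fc}\ft^{\rs}\qquad\text{and}\qquad (B/T)\times\ft^{\rs}\isom\fb^{\rs}
\end{equation}
(see \cite[\S\S7, 13]{Ja} and \cite[\S2]{GKM}).

(b) The ind-scheme $\Fl$ is an increasing union of $I$-stable projective varieties. The letter $P$ always denotes one of them. We fix representatives $\dot u\in N_G(T)(k((t)))$ of the elements $u\in\wt W$. By the Bruhat decomposition, $G(k((t)))=\bigsqcup_u I\dot uI$. The subgroup $I_u:=I\cap\dot uI\dot u^{-1}$ of $I$ and the subspace $\fri_u:=\fri\cap\Ad_{\dot u}(\fri)$ of $\fri$ have the same codimension, namely the length of $u$. Also $\ft\subset\fri_u$.
\end{Emp}

\begin{Emp} \label{E:cyl}
{\bf Cylinders.}
(a) A {\em cylinder} is a scheme $Y\simeq Y_0\times\bA^\infty$ with $Y_0$ separated of finite type over $k$. Its {\em levels} are the schemes $Y_N:=Y_0\times\bA^N$, and it is called {\em smooth} if they are. For example, $I\simeq B\times\bA^\infty$ and $\frl_{\leq m}$ are cylinders, and $\fri_{\leq m}$ is a smooth connected one.

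(b) We abbreviate ``separated and finitely presented'' to {\em fp}. Constructible subsets of $Y$, fp-schemes over $Y$, and morphisms from $Y$ to schemes of finite type all come from some level. The image of an fp-morphism to $Y$ is constructible, and every covering of the scheme $Y$ by constructible subsets has a finite subcovering (see \cite[\S\S1.8, 1.9, 8]{EGA}).

(c) The {\em codimension} of a constructible subset $\Sigma$ of a smooth cylinder $Y$ is computed at any level from which $\Sigma$ comes, with $\codim\emptyset=\infty$. It equals $\min_{y\in\Sigma}\dim\mathcal O_{Y,y}$, because chains of generizations lift from $Y_N$ to $Y$, and a strict chain in $Y$ stays strict at some level. Thus it does not depend on the product decomposition of $Y$.
\end{Emp}

\subsection{The Goresky--Kottwitz--MacPherson charts}

\begin{Emp} \label{E:twist}
{\bf Twisting.}
(a) Set $h:=|W|^2$ and $\tau:=t^{1/h}$. Fix a primitive $h$-th root of unity $\xi\in k$, and let $\sigma$ be the substitution $\tau\mapsto\xi\tau$. We write $G((\tau))$, $\ft[[\tau]]$, etc.\ for the functors $A\mapsto G(A((\tau)))$, $A\mapsto\ft(A[[\tau]])$, etc.\ on $k$-algebras.

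(b) Every $w\in W$ has a lift $\dot w\in N_G(T)$ with $\dot w^h=1$. For $w=1$ take $\dot w=1$. Otherwise $|W|$ is even, and a lift in the Tits group has order dividing $2|W|$. Being semisimple, $\dot w$ lies in a torus. Hence $\dot w=\lambda(\xi)$ for some cocharacter $\lambda:\mathbb G_m\to G$, which we take to be trivial if $w=1$.

(c) Set $\theta:=\Ad_{\dot w}\circ\sigma$. Since $\sigma(\lambda(\tau))=\lambda(\tau)\dot w$, conjugation by $\lambda(\tau)$ gives isomorphisms
\[
G((\tau))^\theta\isom\cL G\qquad\text{and}\qquad\fg((\tau))^\theta\isom\cL\fg,
\]
compatible with the adjoint action and with $\chi$. When $w$ is fixed, we treat them as identifications.
\end{Emp}

\begin{Emp} \label{E:gkm}
{\bf Charts.}
(a) For a pair $s=(w,\br)$, where $w\in W$ and $\br:R\to\frac1h\mathbb Z_{\geq 0}$, define $\ft_s\subset\ft[[\tau]]^\theta$ by
\[
\ft_s(A):=\{x\in\ft(A[[\tau]])^\theta\mid\al(x)\in t^{\br(\al)}A[[\tau]]^\times\text{ for all }\al\in R\}.
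\]
Let $\cI$ be the set of all $s$ with $\ft_s\neq\emptyset$. For $s\in\cI$, the scheme $\ft_s$ is a basic open subset of a linear subspace of $\ft[[\tau]]^\theta$ of finite codimension $a_s$. So it is a smooth connected affine cylinder. By \ref{E:twist}(c), it maps to $\fC_\bullet$, which gives a morphism $\psi_s:\ft_s\to\cY$.

(b) We set
\[
d_s:=\sum_{\al\in R}\br(\al),\qquad \nu_s:=d_s+a_s,\qquad \eps_s:=\codim_{\ft}\{x(0)\mid x\in\ft_s\}.
\]
The discriminant has valuation $d_s$ on $\ft_s$.

(c) For $s_0:=(1,0)$ we have $\ft_{s_0}=\clp(\ft^{\rs})\subset\fC_{\leq 0}$. If $s\in\cI$ and $\br=0$, then $w$ fixes the regular element $x(0)$ for $x\in\ft_s$, so $s=s_0$. Hence for $s\neq s_0$ some root vanishes on all the $x(0)$. In this case $\eps_s\geq 1$, and $\ft_s$ does not meet $\fC_{\leq 0}$.
\end{Emp}

\begin{Lem} \label{L:conj}
Let $k'\supset k$ be an algebraically closed field. Then every $\g\in\fC_\bullet(k')$ is $\cL G(k')$-conjugate to a point of $\ft_s(k')$ for some $s\in\cI$.
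\end{Lem}

\begin{proof}
The fiber of $\ft\to\fc$ over $\chi(\g)$ is a $W$-torsor over $k'((t))$. It is tame, so it has a point $x\in\ft(k'((\tau)))$, and $w\sigma(x)=x$ for some $w\in W$. Since $\ft\to\fc$ is finite and $\chi(\g)$ is integral, $x$ is integral. Thus $x\in\ft_s(k')$ for some $s=(w,\br)$.

By \eqref{Eq:rs}, the elements of $G$ conjugating $\g$ to $x$ form a torsor under a torus over $k'((t))$. This field is $C_1$ by Lang's theorem, so every such torsor is trivial (see \cite[Chapter X, \S7]{Se}).
\end{proof}

\subsection{Construction of slices}

\begin{Emp} \label{E:slice}
{\bf Notation.} Fix $s=(w,\br)\in\cI$ and a positive integer $n$ larger than all the $\br(\al)$.

(a) By averaging, choose a $\dot w$-equivariant linear section of the projection from the ideal of $1$ in $k[G]$ onto $\fg^*$. It defines a morphism $G\to\fg$, which is \'etale at $1$. Its formal inverse $E:\wh\fg\isom\wh G$ is $\dot w$-equivariant and has differential the identity. We have
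\[
\Ad_{E(z)}=1+\ad_z+Q(z),
\]
where $Q$ is a power series in $z$ with values in $\End(\fg)$ and without terms of degree less than two. In characteristic zero one can use $E=\exp$ instead.

(b) We set
\[
\fm_s:=(t^n\fm[[\tau]])^\theta,\qquad M_s:=\Big(\bigoplus_{\al\in R}t^{n+\br(\al)}\fg_\al[[\tau]]\Big)^\theta,\qquad U_s:=\ft_s+M_s\subset\cL\fg.
\]
For $x\in\ft_s(A)$, the operator $\ad_x$ commutes with $\theta$ and acts on $\fg_\al$ by $\al(x)$. Hence it maps $\fm_s(A)$ bijectively onto $M_s(A)$.

(c) Let $H_s\subset G[[\tau]]^\theta$ consist of the elements whose reduction modulo $t^n$ lies in $T$. This is a closed affine subgroup scheme of $\cL G$, containing a congruence subgroup of $\clp G$. Its Lie algebra is the lattice $\fh_s:=\ft[[\tau]]^\theta\oplus\fm_s$.
\end{Emp}

\begin{Prop} \label{P:slice}
(a) The map $(z,g)\mapsto E(z)g$ is an isomorphism $\fm_s\times T[[\tau]]^\theta\isom H_s$, and $H_s$ is reduced.

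(b) The map $(z,x)\mapsto\Ad_{E(z)}(x)$ is an isomorphism $\fm_s\times\ft_s\isom U_s$.

(c) The scheme $U_s$ is a smooth connected cylinder, fp-locally closed of codimension $\nu_s$ in $\fh_s$.
\end{Prop}

\begin{proof}
(a) The map $(z,g)\mapsto E(z)g$ is an isomorphism $\wh\fm\times\wh T\isom\wh G$, because it is one on tangent spaces. Points of $T$ modulo $t^n$ lift to $T[[\tau]]$. So an element of $G[[\tau]]$ with reduction in $T$ can be written uniquely as $E(z)g$ with $z\in t^n\fm[[\tau]]$ and $g\in T[[\tau]]$. Taking $\theta$-fixed points gives the first assertion. Applying \ref{E:slice}(a) to $T$, we get an isomorphism of schemes $T[[\tau]]^\theta\simeq T^w\times(\tau\ft[[\tau]])^\theta$. Here $T^w$ is smooth, as the order of $w$ is invertible in $k$. Hence $H_s$ is reduced.

(b) We work with points over an arbitrary $k$-algebra. We have $\Ad_{E(z)}(x)=x-[x,z]+Q(z)x$, where $[x,z]\in M_s$, and $Q(z)x$ is $\theta$-fixed and divisible by $t^{2n}$. Since $n>\br(\al)$ for all $\al$, the map lands in $U_s$.

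Given $x_0\in\ft_s$ and $y_0\in M_s$, the equation $\Ad_{E(z)}(x)=x_0+y_0$ says that $(z,x)$ is a fixed point of
\[
\Phi(z,x):=\big(\ad_x^{-1}((Q(z)x)_\fm-y_0),\ x_0-(Q(z)x)_\ft\big),
\]
where the subscripts denote components in $\fg=\ft\oplus\fm$. The map $\Phi$ preserves the $\tau$-adically complete set $\fm_s\times(x_0+(t^{2n}\ft[[\tau]])^\theta)$, and every solution lies in this set. So it is enough to show that $\Phi$ is a contraction.

Suppose that $(z,x)\equiv(z',x')$ modulo $t^e$. Then $Q(z)x\equiv Q(z')x'$ modulo $t^{e+n}$. Moreover, if $y$ is divisible by $t^{n+\br(\al)}$, then
\[
\frac{y}{\al(x)}-\frac{y}{\al(x')}=\frac{y\,\al(x'-x)}{\al(x)\al(x')}
\]
is divisible by $t^{e+n-\br(\al)}$. Hence $\Phi(z,x)\equiv\Phi(z',x')$ modulo $\tau t^e$.

(c) Only the codimension needs proof. For $x\in\ft_s(k)$, the codimension of $M_s=\ad_x(\fm_s)$ in $\fm_s$ is the valuation of the determinant of $\ad_x$ on $\fm((\tau))^\theta$. Extending scalars to $k((\tau))$, we see that this determinant is $\prod_\al\al(x)$. So $U_s$ has codimension $a_s+d_s$.
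\end{proof}

\begin{Emp} \label{E:rho}
{\bf The projection.} Let $\rho_s:U_s\simeq\fm_s\times\ft_s\to\ft_s$ be the projection given by Proposition \ref{P:slice}(b). Since $T[[\tau]]^\theta$ acts trivially on $\ft_s$, the slice $U_s$ is $H_s$-stable, and $\rho_s^{-1}(V)=\Ad_{H_s}(V)$ for every $V\subset\ft_s$. Moreover, $U_s\subset\fC_{\leq d_s}$, and the natural morphism $U_s\to\cY$ is isomorphic to $\psi_s\circ\rho_s$.
\end{Emp}

The slices allow us to carry out Lemma \ref{L:conj} in families.

\begin{Lem} \label{L:cover}
Set $Y:=\fri_{\leq m}$. Some level $Y_N$ has a finite filtration by closed subsets such that each (reduced) successive difference $S$ admits a finite flat surjection $Z_N\to S$ with the following properties:

(i) the variety $Z_N$ is smooth and connected;

(ii) if $b:Z\to Y$ denotes the pullback of $Z_N\to Y_N$, then there are $s\in\cI$ and $g:Z\to\cL G$ such that $x:=\Ad_g(b)$ is a morphism $Z\to\ft_s$.
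\end{Lem}

\begin{proof}
For $s\in\cI$, a finitely generated $k$-algebra $A$ and $g\in G(A((t)))$, let $Y_{s,g}\subset\Spec A\times Y$ be the subscheme given by the condition $\Ad_g(\g)\in U_s$. It is fp over $Y$ by Proposition \ref{P:slice}(c). By Proposition \ref{P:slice}(b), the tautological element $\g$ over $Y_{s,g}$ is conjugate into $\ft_s$ by an element $E(z)^{-1}g\in\cL G(Y_{s,g})$.

We claim that the images of the $Y_{s,g}$ cover $Y$. Let $\g\in Y(k')$ be a geometric point. By Lemma \ref{L:conj} and \ref{E:rho}, for some $s$ the set of $g\in G(k'((t)))$ with $\Ad_g(\g)\in U_s$ contains a coset of the open subgroup $H_s(k')$. The subgroup $G(k'(t))$ is dense, because $G$ is covered by translates of the big cell, which is open in an affine space. So we can take $g\in G(k'(t))$. The Laurent coefficients of the coordinates of such a $g$ lie in a finitely generated subalgebra $A\subset k'$, which proves the claim.

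By \ref{E:cyl}(b), a finite disjoint union $Y'$ of schemes $Y_{s,g}$ maps onto $Y$, and this map comes from a surjection $Y'_N\to Y_N$ of schemes of finite type. Given a non-empty closed subset of $Y_N$, choose a closed point in the fiber of $Y'_N$ over one of its generic points. Spreading out and shrinking, we get a non-empty open subset $S$ of the closed subset, and a finite flat surjection $Z_N\to S$ from a smooth connected variety, which lifts to $Y'_N$. We conclude by Noetherian induction.
\end{proof}

\section{The dimension count}

In this section we identify varieties and their limits with their sets of $k$-points.

\subsection{Dimension of constructible sets}

\begin{Emp} \label{E:dim}
{\bf Definition.} Let $G_N\subset\clp G$ be the kernel of reduction modulo $t^N$, and set $\fg_N:=t^N\clp\fg$. The quotients $\cL G/G_N$ and $\cL\fg/\fg_N$ are increasing unions of varieties. A subset $C$ of $\cL G$ or of $\cL\fg$ is called {\em constructible} if, for some $N$, it is the preimage of a constructible subset $C_N$ of one of these varieties. In particular, $C$ is bounded. The number
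\[
\dim C:=\dim C_N-N\dim G
\]
is independent of $N$, and it may be negative. We use the same definition for products of copies of $\cL G$, $\cL\fg$ and $\Fl$, subtracting $N\dim G$ once for each factor $\cL G$ or $\cL\fg$.

On bounded sets, every truncation of a product $gg'$ or of $\Ad_g(\g)$ is an algebraic function of finite truncations of the arguments. For this reason, and by Chevalley's theorem, all sets whose dimension we take below are constructible.
\end{Emp}

\begin{Lem} \label{L:dim}
(a) Let $C$ be a constructible subset of a product, and consider its projection to some of the factors. Let $D_e$ be the locus over which the fiber has dimension $e$. Then each $D_e$ is constructible, and $\dim C=\max_e(\dim D_e+e)$.

(b) Left translations preserve dimension in $\cL G$, and the maps $\Ad_g$ preserve dimension in $\cL\fg$.

(c) We have $\dim I_u=\dim\fri_u$ for $u\in\wt W$, and $\dim(H_sg)=\dim\fh_s$ for $s\in\cI$ and $g\in\cL G$.
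\end{Lem}

\begin{proof}
(a) This is the corresponding statement for varieties, applied to $C_N$.

(b) Left translations act on $\cL G/G_N$. Since $G$ is reductive, $\det\Ad_g=1$, so $\dim\Ad_g(\fg_N)=\dim\fg_N$. It remains to note that $\Ad_g$ induces a linear isomorphism $\cL\fg/\fg_N\isom\cL\fg/\Ad_g(\fg_N)$.

(c) The first equality follows from \ref{E:facts}(b), since $\dim I=\dim\fri$. For the second, set $H:=g^{-1}H_sg$, and choose $N$ with $G_N\subset H$. The scheme $H/G_N$ is homogeneous, and it is reduced by Proposition \ref{P:slice}(a). Hence it is smooth, with tangent space $\Ad_{g^{-1}}(\fh_s)/\fg_N$. By (b),
\[
\dim(H_sg)=\dim H=\dim\Ad_{g^{-1}}(\fh_s)=\dim\fh_s.\qedhere
\]
\end{proof}

\subsection{The affine Steinberg variety}

The next theorem replaces the ingredients (i)--(iii) of \ref{E:earlier}.

\begin{Thm} \label{T:count}
Let $s\in\cI$, let $V\subset\ft_s$ be a non-empty constructible subset of codimension $v$, and let $P\subset\Fl$ be as in \ref{E:facts}(b).

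(a) If $\dim(\Fl_x\cap P)\geq\delta$ for all $x\in V$, then $2\delta\leq\nu_s+v-\eps_s$.

(b) Let $\Sigma\subset\fri$ be a constructible subset, all of whose elements have the form $\Ad_{g^{-1}}(x)$ with $x\in V$ and $gI\in P$. Then $2\codim_{\fri}\Sigma\geq\nu_s+v+\eps_s$.
\end{Thm}

\begin{proof}
Set $\wt V:=\rho_s^{-1}(V)=\Ad_{H_s}(V)$. By Proposition \ref{P:slice} and \ref{E:cyl}(c),
\begin{equation} \label{Eq:dimV}
\dim\wt V=\dim\fh_s-\nu_s-v.
\end{equation}
Let $\Omega\subset\cL G$ be the preimage of the constructible set $H_sP\subset\Fl$, and set
\[
X:=\{(gI,\g)\in H_sP\times\wt V\mid\g\in\Ad_g(\fri)\}.
\]
The fiber square $X\times_{\wt V}X$ is the union of finitely many non-empty sets $Z_u$, $u\in\wt W$, where $Z_u$ consists of the triples $(g_1I,g_2I,\g)$ with $g_1^{-1}g_2\in I\dot uI$. Note that $Z_1$ is the diagonal copy of $X$.

\vskip 4truept
{\bf Step 1.} Set $\Omega_u:=\Omega\cap\Omega\dot u^{-1}$, and consider
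\[
C:=\{(g,\g)\in\Omega_u\times\fri_u\mid\Ad_g(\g)\in\wt V\},\qquad
C':=\{(g,\g)\in\Omega_u\times\wt V\mid\g\in\Ad_g(\fri_u)\}.
\]
Let $\Sigma_u\subset\fri_u$ be the image of $C$. We claim that
\begin{equation} \label{Eq:weyl}
\dim Z_u=\dim\fh_s-\codim_{\fri_u}\Sigma_u.
\end{equation}

The map $(g,\g)\mapsto(gI,g\dot uI,\g)$ sends $C'$ onto $Z_u$, and its fibers are cosets $gI_u$. Thus $\dim C'=\dim Z_u+\dim\fri_u$, by Lemma \ref{L:dim}(c). The fibers of $C$ and $C'$ over $g\in\Omega_u$ correspond under $\Ad_g$. Thus $\dim C=\dim C'$, by Lemma \ref{L:dim}(a),(b).

The fiber of $C$ over $\g\in\Sigma_u$ is a union of cosets $H_sg$. Let us check that this union is finite. Each coset has a representative $g\in\Omega$ with $x:=\Ad_g(\g)\in V$. Since $\chi(x)=\chi(\g)$, there are at most $|W|$ possibilities for $x$. If two representatives $g,g'$ give the same $x$, then $g'g^{-1}$ lies in the centralizer $T((\tau))^\theta$ of $x$. As $\Omega$ is bounded, there are finitely many possibilities for its class in $T((\tau))/T[[\tau]]=X_*(T)$. Since $T[[\tau]]^\theta\subset H_s$, finiteness follows.

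By Lemma \ref{L:dim}(a),(c), we now get $\dim C=\dim\Sigma_u+\dim\fh_s$. This proves \eqref{Eq:weyl}.

\vskip 4truept
{\bf Step 2.} Let $\g\mapsto\bar\g$ be the projection $\fri\to\fb\to\ft$. Then $\chi(\bar\g)$ is the reduction of $\chi(\g)$ modulo $t$. So if $\g$ is conjugate to $x\in\ft_s$, then $\bar\g\in W\cdot x(0)$. The linear map $\fri_u\to\ft$ is surjective, hence $\codim_{\fri_u}\Sigma_u\geq\eps_s$. By \eqref{Eq:weyl},
\begin{equation} \label{Eq:steinberg}
\dim(X\times_{\wt V}X)\leq\dim\fh_s-\eps_s.
\end{equation}

\vskip 4truept
{\bf Step 3.} In the situation of (a), all fibers of the $H_s$-equivariant map $X\to\wt V$ have dimension at least $\delta$. Hence $\dim(X\times_{\wt V}X)\geq\dim\wt V+2\delta$. Together with \eqref{Eq:dimV} and \eqref{Eq:steinberg}, this gives (a).

In the situation of (b), we may assume that $\Sigma\neq\emptyset$. We have $\Sigma\subset\Sigma_1$, so \eqref{Eq:weyl} for $u=1$ gives $\dim X\geq\dim\fh_s-\codim_\fri\Sigma$. Apply Lemma \ref{L:dim}(a) to $X\to\wt V$, and choose $e$ with $\dim X=\dim D_e+e$. Then
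\[
\dim(X\times_{\wt V}X)\geq\dim D_e+2e\geq 2\dim X-\dim\wt V\geq\dim\fh_s-2\codim_\fri\Sigma+\nu_s+v.
\]
Together with \eqref{Eq:steinberg}, this gives (b).
\end{proof}

\begin{Emp}
{\bf Example.} Let $G=\mathrm{SL}_2$, $V=\ft_s$ and $d:=d_s\geq 1$. Then $\nu_s=d+\lfloor d/2\rfloor$ and $\eps_s=1$. The affine Springer fibers have dimension $\lfloor d/2\rfloor$, and the stratum has codimension $d$ in $\fri$. So both bounds of Theorem \ref{T:count} are attained for $d=1,2$, and neither is attained for larger $d$.
\end{Emp}

\section{Sheaves and the perverse $t$-structure}

\subsection{Categories of sheaves}

\begin{Emp} \label{E:sheaves}
{\bf Recollections.}
(a) We use the categories defined in \cite[Section 5]{BKV}. If a quasi-compact and quasi-separated scheme $Y$ is a filtered limit of schemes $Y_\al$ of finite type with affine transition maps, then $\cD_c(Y)$ is the colimit of the stable $\infty$-categories $\cD^b_c(Y_\al,\bql)$ along $!$-pullbacks, and $\cD(Y):=\operatorname{Ind}\cD_c(Y)$. For a stack, $\cD$ is the limit of the $\cD(Y)$ over the affine schemes $Y$ mapping to it.

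These categories are presentable and satisfy \'etale descent (compare \cite[\S2]{RS}). Every morphism $f$ has a pullback $f^!$, which preserves colimits, and $\om$ denotes the $!$-pullback of $\bql$ from the point. We write $\Map$ for mapping spaces and $\Hom$ for their $\pi_0$, and we ignore Tate twists.

(b) We use three general facts about presentable stable $\infty$-categories.

\quad(i) A functor preserving limits and colimits has a left adjoint \cite[Corollary 5.5.2.9]{HTT}.

\quad(ii) Adjoints which commute with the transition functors of a diagram of categories induce adjoints on the limits, and these commute with the evaluation functors \cite[Corollary 4.7.4.18]{HA}.

\quad(iii) For every set of objects $L$, there is a $t$-structure for which $\cD^{\geq 0}$ consists of the objects $K$ such that $\Hom(L,K[i])=0$ for all these $L$ and all $i<0$ \cite[Proposition 1.4.4.11]{HA}.
\end{Emp}

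\begin{Lem} \label{L:bc}
(a) Let $\frl\subset\cL\fg$ be an $I$-stable lattice, and let $f:[\frl_\bullet/I]\to\cY$ be the natural map. Then $f^!$ has a left adjoint $f_!$, compatible with base change by $!$-pullbacks. For an affine scheme $Y\to\fC_\bullet$, the pullback of $f_!\om$ to $Y$ is $\colim_P(f_P)_*\om$, where
\[
f_P:Y_P:=\{(gI,y)\in P\times Y\mid y\in\Ad_g(\frl)\}\to Y.
\]

(b) The functor $j^!$ has a right adjoint $j_*$, compatible with base change by $!$-pullbacks.
\end{Lem}

\begin{proof}
For a morphism $\pi$ of schemes of finite type, $\pi_*$ commutes with $!$-pullbacks. It is left adjoint to $\pi^!$ if $\pi$ is proper, and right adjoint to $\pi^!$ if $\pi$ is an open embedding. Passing to filtered colimits and to ind-objects, we get the same for fp-proper morphisms and fp-open embeddings with an arbitrary affine target.

The pullback of $f$ to $Y$ is the colimit of the fp-proper maps $f_P$. Since $\cD(\colim_PY_P)=\lim_P\cD(Y_P)$, the left adjoint over $Y$ is $(K_P)_P\mapsto\colim_P(f_P)_*K_P$. It commutes with pullbacks in $Y$.

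By descent, $\cD(\cY)$ is the limit of the $\cD(Y)$ over those affine $Y\to\cY$ which lift to $\fC_\bullet$, and likewise for stacks over $\cY$. So both assertions follow from \ref{E:sheaves}(b)(ii).
\end{proof}

The case $\frl=\fri$ defines the sheaf $\cS_\bullet$. The same proof works over $[\fC/\cL G]$, so $\cS_\bullet$ is also the restriction of the pushforward of $\om_{[\fri/I]}$, as in \cite{BKV}.

\begin{Lem} \label{L:limits}
Let $Y$ be a cylinder, and let $f:Y'\to Y$ be either an fp-morphism or the projection $\bA^\infty\times Y\to Y$. Then $f^!$ has a left adjoint $f_!$, and therefore preserves limits. Moreover, for the projection $\pr:I^a\times Y\to Y$, the object $\pr_!\om$ is a finite direct sum of objects $\om_Y[i]$ with $i\geq 0$.
\end{Lem}

\begin{proof}
If $f$ is fp, it comes from morphisms $f_N$ at all large levels. The functors $(f_N)_!$ commute with $!$-pullbacks along the smooth transition maps, so they define $f_!$.

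In the second case, let $f_N:\bA^N\times Y\to Y$ be the projection. Since affine spaces are acyclic, the pullback $\cD(\bA^N\times Y)\to\cD(\bA^\infty\times Y)$ is fully faithful. Hence for $L$ coming from $L_N\in\cD_c(\bA^N\times Y)$ we have
\[
\Map(L,f^!K)\simeq\Map(L_N,f_N^!K)\simeq\Map((f_N)_!L_N,K).
\]
Thus $f_!$ is defined on compact generators, and so everywhere. It sends $\om$ to $\om$. Since $I\simeq B\times\bA^\infty$, the K\"unneth formula gives $\pr_!\om\simeq R\Gamma_c(B^a,\om)\otimes\om_Y$, which implies the last assertion.
\end{proof}

\begin{Emp} \label{E:cech}
{\bf Equivariant sheaves.} For an $I$-stable lattice $\frl$, descent gives
\begin{equation} \label{Eq:cech}
\cD([\frl_\bullet/I])\simeq\lim_m\cD([\frl_{\leq m}/I])\simeq\lim_m\lim_a\cD(I^a\times\frl_{\leq m}),
\end{equation}
where the inner limit is over the semi-simplicial \v{C}ech nerve. Up to isomorphism, each transition map is a composition of fp-open embeddings and projections with fiber $I$. By Lemma \ref{L:limits}, all transition functors preserve limits. Hence limits in the categories \eqref{Eq:cech} are computed termwise. In particular, the pullbacks from $[\frl_\bullet/I]$ to $[\frl_{\leq m}/I]$ and to $\frl_{\leq m}$ preserve limits.
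\end{Emp}

\subsection{Perverse $t$-structures}

\begin{Emp} \label{E:supports}
{\bf The case of cylinders.}
(a) Let $Y$ be a cylinder, and let $L\in\cD_c(Y)$ come from $L_N\in\cD_c(Y_N)$, with Verdier dual $\mathbb DL_N$. Let $\Sigma^q(L)\subset Y$ be the preimage of the constructible set where the stalk of $\mathcal H^q(\mathbb DL_N)$ is non-zero. Duality turns $!$-pullbacks into $*$-pullbacks. Hence $\Sigma^q(L)$ is well defined, and $\Sigma^q(f^!L)=f^{-1}(\Sigma^q(L))$ for every morphism $f$ of cylinders.

(b) Assume that $Y$ is smooth and connected. Equip each $\cD_c(Y_N)$ with the middle perverse $t$-structure \cite{BBD}, shifted so that $\om_{Y_N}$ lies in the heart. The transition functors are $t$-exact, so we get $t$-structures on $\cD_c(Y)$ and $\cD(Y)$. The category $\pD^{\geq e}(Y)$ consists of the filtered colimits of objects of $\pD_c^{\geq e}(Y)$. The support condition for $\mathbb DL_N$ reads
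\begin{equation} \label{Eq:support}
L\in\pD_c^{\geq e}(Y)\iff\codim\Sigma^q(L)\geq q+e\text{ for all }q.
\end{equation}

(c) In the situation of (b), the space $\Hom(\om_{Y_N},L_N[i])$ is dual to $H_c^{2\dim Y_N-i}(Y_N,\mathbb DL_N)$. A constructible sheaf with support of dimension $d$ has no compactly supported cohomology above degree $2d$. Passing to the colimit over $N$, we get
\begin{equation} \label{Eq:vanishing}
\Hom(\om_Y,L[i])=0\quad\text{if}\quad 2\codim\Sigma^q(L)>q+i\text{ for all }q.
\end{equation}
\end{Emp}

\begin{Prop} \label{P:tstr}
There is a unique $t$-structure on $\cD(\cY)$ such that
\begin{equation} \label{Eq:tstr}
\pD^{\geq 0}(\cY)=\{K\mid\psi_s^!K\in\pD^{\geq-\nu_s}(\ft_s)\text{ for all }s\in\cI\}.
\end{equation}
\end{Prop}

\begin{proof}
Uniqueness is clear, since $\pD^{\leq 0}$ is the left orthogonal of $\pD^{\geq 1}$.

Fix $s\in\cI$, and choose a lattice $\frl=t^{-N}\fri$ containing $\fh_s$. By \ref{E:rho}, the functor $\rho_s^!\psi_s^!$ is the composition of pullbacks
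\[
\cD(\cY)\to\cD([\frl_\bullet/I])\to\cD(\frl_{\leq d_s})\to\cD(U_s).
\]
These preserve limits by Lemma \ref{L:bc}(a), by \ref{E:cech} and by Lemma \ref{L:limits}, respectively. The functor $\rho_s^!$ preserves limits by Lemma \ref{L:limits}, and it is conservative because $\rho_s$ has a section. Hence $\psi_s^!$ preserves limits, so it has a left adjoint $(\psi_s)_!$.

Now apply \ref{E:sheaves}(b)(iii) to the objects $(\psi_s)_!L$ with $s\in\cI$ and $L\in\pD_c^{\leq-\nu_s}(\ft_s)$. By adjunction, the resulting $t$-structure satisfies \eqref{Eq:tstr}.
\end{proof}

\begin{Emp} \label{E:dictionary}
{\bf Remark.} This is the $t$-structure to which \cite[Theorem 7.1.4]{BKV} refers. Our $\ft_s$, $\psi_s$ and $\nu_s$ are denoted there by $\ft_{w,\br}$, $\psi_{w,\br}$ and $\nu_{w,\br}=d_\br+a_{w,\br}$. (Taking $h=|W|^2$ in place of $|W|$ does not change $\ft_{w,\br}$.) There, $K$ lies in $\pD^{\geq 0}$ if its $!$-restriction to each stratum lies in $\pD^{\geq-\nu_{w,\br}}$ (see \cite[6.4.2, 7.1.3]{BKV}). By the construction of the $t$-structure of a stratum, this is tested on a smooth covering, and the covering used is $\psi_{w,\br}$ (see \cite[4.1.12, 6.3.3]{BKV}). Unwinding the definition thus gives \eqref{Eq:tstr}. This remark serves only to match the statements and plays no part in the proofs.
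\end{Emp}

\section{Application to the affine Springer theory}

\subsection{The two estimates}

\begin{Prop} \label{P:lower}
For every $s\in\cI$, we have $\psi_s^!\cS_\bullet\in\pD^{\geq\eps_s-\nu_s}(\ft_s)$.
\end{Prop}

\begin{proof}
By Lemma \ref{L:bc}(a), the object $\psi_s^!\cS_\bullet$ is a filtered colimit of objects $L=(f_P)_*\om$, where $f_P$ is fp-proper with fibers $\Fl_x\cap P$. At a finite level, the dual of $L$ is $(f_P)_*\bql$. So for $x\in\Sigma^q(L)$ we have $H^q(\Fl_x\cap P,\bql)\neq 0$, and hence $\dim(\Fl_x\cap P)\geq q/2$. Theorem \ref{T:count}(a) gives $\codim\Sigma^q(L)\geq q+\eps_s-\nu_s$, and we conclude by \eqref{Eq:support}.
\end{proof}

\begin{Prop} \label{P:upper}
Let $K\in\cD(\cY)$ satisfy $\psi_s^!K\in\pD^{\geq 1-\eps_s-\nu_s}(\ft_s)$ for all $s\in\cI$. Then $\Map(\cS_\bullet,K)$ is contractible.
\end{Prop}

\begin{proof}
{\bf Step 1.} By adjunction and \eqref{Eq:cech}, the space $\Map(\cS_\bullet,K)$ is a limit of spaces
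\[
\Map(\om_{I^a\times Y},\pr^!K_Y)\simeq\Map(\pr_!\om_{I^a\times Y},K_Y),
\]
where $Y=\fri_{\leq m}$ and $K_Y$ is the $!$-pullback of $K$. By Lemma \ref{L:limits}, it is enough to show that $\Hom(\om_Y,K_Y[i])=0$ for $i\leq 0$.

\vskip 4truept
{\bf Step 2.} We use Lemma \ref{L:cover} and its notation. The constant sheaf on $Y_N$ is an iterated extension of the constant sheaves on the pieces $S$, extended by zero. By the trace map, the constant sheaf on $S$ is a direct summand of the pushforward of the constant sheaf on $Z_N$. Since $Y_N$ and $Z_N$ are smooth, $\om_Y$ is therefore an iterated extension of direct summands of the objects $b_!\om_Z[2c]$, where $c:=\dim Y_N-\dim Z_N$. So it is enough to show that $\Hom(\om_Z,b^!K_Y[i-2c])=0$ for $i\leq 0$.

The element $g\in\cL G(Z)$ gives an isomorphism $b^!K_Y\simeq x^!\psi_s^!K$. The object $\om_Z$ is compact, and $x^!$ preserves colimits. Hence it is enough to show that
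\begin{equation} \label{Eq:goal}
\Hom(\om_Z,x^!L[i-2c])=0\quad\text{for all }i\leq 0\text{ and }L\in\pD_c^{\geq 1-\eps_s-\nu_s}(\ft_s).
\end{equation}

\vskip 4truept
{\bf Step 3.} Set $V:=\Sigma^q(L)$, so that $\Sigma^q(x^!L)=x^{-1}(V)$. Since $Z$ is quasi-compact, its image in $\Fl$ under $g$ lies in some $P$. So if $V\neq\emptyset$, Theorem \ref{T:count}(b) applies to $\Sigma:=b(x^{-1}(V))$. Using that $b$ is quasi-finite, then this theorem, and then \eqref{Eq:support}, we get
\[
2c+2\codim_Z\Sigma^q(x^!L)=2\codim_\fri\Sigma\geq\nu_s+\eps_s+\codim V\geq q+1.
\]
Now \eqref{Eq:goal} follows from \eqref{Eq:vanishing}.
\end{proof}

\subsection{The open stratum}

\begin{Prop} \label{P:end}
There is a natural algebra isomorphism $\bql[\wt W]\isom\End(\cS_{\leq 0})$.
\end{Prop}

\begin{proof}
Set $\ft_0:=\clp(\ft^{\rs})$, and let $\fp_0:\cX_{\leq 0}:=[\fri_{\leq 0}/I]\to\cY_{\leq 0}$ be the restriction of $\fp$. By Lemma \ref{L:bc}(a), we have $\cS_{\leq 0}\simeq(\fp_0)_!\om$.

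By \eqref{Eq:rs}, the map $(G/T)\times\ft^{\rs}\to\fg$ is \'etale, and every arc in $\fg$ starting in $\fb^{\rs}$ lifts uniquely to an arc starting in $(B/T)\times\ft^{\rs}$. Since $G\to G/T$ is a smooth $T$-torsor, the arcs in $G/T$ starting in $B/T$ form the quotient $I/\clp T$. So the adjoint action gives an isomorphism
\begin{equation} \label{Eq:open}
(I/\clp T)\times\ft_0\isom\fri_{\leq 0},\qquad\text{whence}\qquad\cX_{\leq 0}\simeq[\ft_0/\clp T].
\end{equation}
The subgroup $\wt N:=\bigsqcup_u\dot u\,\clp T$ of $\cL G$ preserves $\ft_0$. Thus $\fp_0$ factors through the $\wt W$-torsor $[\ft_0/\clp T]\to[\ft_0/\wt N]$. In particular, $\wt W$ acts on $\cX_{\leq 0}$ over $\cY_{\leq 0}$, and we get an algebra homomorphism $\bql[\wt W]\to\End(\cS_{\leq 0})$. By adjunction, it corresponds to a morphism
\[
\kappa:\bql[\wt W]\otimes\om_{\cX_{\leq 0}}\to\fp_0^!\cS_{\leq 0}.
\]

We claim that $\kappa$ is an isomorphism. This can be checked after pullback to the covering $\ft_0$. By base change, the target then becomes the pushforward of $\om$ from $\{(gI,x)\in\Fl\times\ft_0\mid gI\in\Fl_x\}$, and $\kappa$ is induced by the disjoint constant sections $\dot uI$, $u\in\wt W$. Each $P$ contains finitely many of the points $\dot uI$. So it is enough to see that these sections contain all geometric points. Suppose that $\Ad_{g^{-1}}(x)\in\fri$. By \eqref{Eq:open}, we can change $g$ within $gI$ so that $\Ad_{g^{-1}}(x)\in\ft_0$. Then $g$ normalizes $T$, so $gI=\dot uI$ for some $u$. This proves the claim.

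Hence $\End(\cS_{\leq 0})\simeq\Hom(\om_{\cX_{\leq 0}},\bql[\wt W]\otimes\om_{\cX_{\leq 0}})$. Every term $(\clp T)^a\times\ft_0$ of the \v{C}ech nerve is a connected cylinder. On it, $\om$ is compact and $\Map(\om,\om)=\bql$, so $\Map(\om,\bql[\wt W]\otimes\om)$ is the discrete space $\bql[\wt W]$. Taking the limit over $a$, we get the same on $\cX_{\leq 0}$. So our homomorphism is bijective.
\end{proof}

\subsection{Main theorem}

\begin{Emp} \label{E:intext}
{\bf The intermediate extension.} Let $\wt\jmath:\cX_{\leq 0}\to\cX$ be the open embedding. By \ref{E:cech}, the functor $\wt\jmath^{\,!}$ has a left adjoint $\wt\jmath_!$. Then $j_!\cS_{\leq 0}:=\fp_!\wt\jmath_!\om$ corepresents the functor $\Map(\cS_{\leq 0},j^!(-))$. As usual, $j_{!*}(\cS_{\leq 0})$ denotes the image of the canonical map ${}^pH^0(j_!\cS_{\leq 0})\to{}^pH^0(j_*\cS_{\leq 0})$.
\end{Emp}

\begin{Thm} \label{T:main}
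(a) The sheaf $\cS_\bullet\in\cD([\fC_\bullet/\cL G])$ is perverse, and $\cS_\bullet\simeq j_{!*}(\cS_{\leq 0})$.

(b) Restriction is an algebra isomorphism $\End(\cS_\bullet)\isom\End(\cS_{\leq 0})$, and both algebras are naturally isomorphic to $\bql[\wt W]$.
\end{Thm}

\begin{proof}
(a) Since $\eps_s\geq 0$ for all $s$, Proposition \ref{P:lower} gives $\cS_\bullet\in\pD^{\geq 0}(\cY)$, and Proposition \ref{P:upper} shows that $\cS_\bullet$ is left orthogonal to $\pD^{\geq 1}(\cY)$. Hence $\cS_\bullet$ is perverse.

For $K\in\cD(\cY)$, let $\Gamma K$ be the fiber of $K\to j_*j^!K$. By Lemma \ref{L:bc}(b) and \ref{E:gkm}(c), the object $\psi_s^!\Gamma K$ is zero for $s=s_0$ and equals $\psi_s^!K$ for $s\neq s_0$. In particular, $j_*j^!$ is left $t$-exact. Since $\eps_s\geq 1$ for $s\neq s_0$, Propositions \ref{P:lower} and \ref{P:upper} give, respectively,
\begin{equation} \label{Eq:strict}
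\Gamma\cS_\bullet\in\pD^{\geq 1}(\cY)\qquad\text{and}\qquad\Hom(\cS_\bullet,\Gamma K)=0\text{ for all }K\in\pD^{\geq 0}(\cY).
\end{equation}

By the first assertion of \eqref{Eq:strict}, the map $\cS_\bullet\to{}^pH^0(j_*\cS_{\leq 0})$ is a monomorphism. Next, we have $\Hom(j_!\cS_{\leq 0},K)\simeq\Hom(\cS_\bullet,j_*j^!K)$. This vanishes for $K\in\pD^{\geq 1}(\cY)$, so $j_!\cS_{\leq 0}\in\pD^{\leq 0}(\cY)$. For perverse $K$, the second assertion of \eqref{Eq:strict} shows that the map
\[
\Hom(\cS_\bullet,K)\to\Hom(\cS_\bullet,j_*j^!K)\simeq\Hom({}^pH^0(j_!\cS_{\leq 0}),K)
\]
is injective. So ${}^pH^0(j_!\cS_{\leq 0})\to\cS_\bullet$ is an epimorphism. Thus $\cS_\bullet$ is the image described in \ref{E:intext}.

(b) We have $\Gamma\Gamma\simeq\Gamma$. Applying \eqref{Eq:strict} to $K=\Gamma\cS_\bullet[i]$, we get $\Hom(\cS_\bullet,\Gamma\cS_\bullet[i])=0$ for $i=0,1$. Hence the map $\End(\cS_\bullet)\to\Hom(\cS_\bullet,j_*j^!\cS_\bullet)\simeq\End(\cS_{\leq 0})$ is bijective. It remains to apply Proposition \ref{P:end}.
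\end{proof}

\subsection{The topologically nilpotent locus}

\begin{Emp}
{\bf Notation.} Let $\fC_{\tn,\bullet}\subset\fC_\bullet$ be the closed locus where $\chi(\g)$ vanishes modulo $t$. The {\em affine Springer sheaf} $\cS_{\tn,\bullet}$ is the $!$-pullback of $\cS_\bullet$ to $\cY_\tn:=[\fC_{\tn,\bullet}/\cL G]$. Set $\ft_s^\tn:=\{x\in\ft_s\mid x(0)=0\}$. When this scheme is non-empty, let $a_s^\tn$ be its codimension in $\ft[[\tau]]^\theta$, and set $\nu_s^\tn:=d_s+a_s^\tn-\dim\ft$.

If $G$ is semisimple, then $\ft_s^\tn$ equals $\ft_s$ when all the $\br(\al)$ are positive, and is empty otherwise. So $\nu_s^\tn=\nu_s-\dim\ft$, which is the perversity in \cite[Theorem 7.1.8]{BKV}.
\end{Emp}

\begin{Thm} \label{T:tn}
There is a unique $t$-structure on $\cD(\cY_\tn)$ for which $\pD^{\geq 0}$ consists of the objects whose $!$-pullback to each non-empty $\ft_s^\tn$ lies in $\pD^{\geq-\nu_s^\tn}(\ft_s^\tn)$. The sheaf $\cS_{\tn,\bullet}$ lies in its heart.
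\end{Thm}

\begin{proof}
Let $\fri_\tn$ be the kernel of $\fri\to\ft$. The scheme $\fri\cap\fC_{\tn,\bullet}$ is an fp nilpotent thickening of $\fri_{\tn,\bullet}$. So by base change, $\cS_{\tn,\bullet}$ is the pushforward of $\om$ from $[\fri_{\tn,\bullet}/I]$.

Since $\Ad_{E(z)}(x)\equiv x$ modulo $\tau$, Proposition \ref{P:slice}(b) restricts to an isomorphism $\fm_s\times\ft_s^\tn\isom\ft_s^\tn+M_s$. With these slices, the proofs of Proposition \ref{P:tstr} and Lemma \ref{L:cover} apply unchanged to $\cY_\tn$ and $\fri_\tn$. The proof of Theorem \ref{T:count} also applies to $V\subset\ft_s^\tn$ of codimension $v$, with $\nu_s$ replaced by $\nu_s^\tn+\dim\ft$ and $\eps_s$ replaced by $\dim\ft$. As $\fri_\tn$ has codimension $\dim\ft$ in $\fri$, its conclusions become
\[
2\delta\leq\nu_s^\tn+v\qquad\text{and}\qquad 2\codim_{\fri_\tn}\Sigma\geq\nu_s^\tn+v.
\]
Hence Propositions \ref{P:lower} and \ref{P:upper} hold, with the same proofs, when $(\fri,\ft_s,\nu_s,\eps_s)$ is replaced by $(\fri_\tn,\ft_s^\tn,\nu_s^\tn,0)$. They say that $\cS_{\tn,\bullet}$ lies in $\pD^{\geq 0}$ and is left orthogonal to $\pD^{\geq 1}$.
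\end{proof}

\end{document}
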